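\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{TheoremMain}}
\newtheorem*{introB}{Theorem \ref{TheoremHyperbolic}}
\newtheorem*{introC}{Theorem \ref{TheoremUndecidable}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Fix}{Fix}

\newcommand{\statementMain}{There is a finite aspherical $2$-complex whose fundamental group $G$ has no diagrammatically aspherical presentation, finite or infinite. In particular $G$ has no diagrammatically reducible presentation. The same holds for every group into which $G$ coarsely embeds. The group $G$ is a subgroup of a right-angled Artin group, it has quadratic Dehn function, and its conjugacy problem is solvable.}

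\newcommand{\statementHyperbolic}{There is a hyperbolic right-angled Coxeter group $W$ which has a cocompact $2$-dimensional classifying space for proper actions, but no diagrammatically aspherical one. The group $W$ does not act with finite stabilizers on any simply connected diagrammatically reducible $2$-complex.}

\newcommand{\statementUndecidable}{There is a recursive sequence of finite aspherical presentations, each of which either is diagrammatically reducible or presents a group with no diagrammatically aspherical presentation, such that no algorithm decides which of the two cases holds.}

\begin{document}

\title[Aspherical groups and diagrammatic reducibility]{Aspherical groups with no diagrammatically reducible presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite aspherical $2$-complex which is not homotopy equivalent to any diagrammatically reducible $2$-complex. Its fundamental group $G$ does not even have a diagrammatically aspherical presentation, and neither does any group which contains $G$ or is quasi-isometric to it. The group $G$ is a Bestvina--Brady group with quadratic Dehn function and solvable conjugacy problem. The obstruction comes from the sphere immersed in Bing's house, which leaves a trace in every presentation of $G$. We obtain a similar example among hyperbolic groups with torsion. Finally we prove that diagrammatic reducibility is undecidable for finite aspherical presentations, and that so is the existence of a diagrammatically reducible presentation of the same group.
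\end{abstract}

\maketitle

\section{Introduction}

A presentation is aspherical if its $2$-complex has trivial second homotopy group. Since the work of Whitehead, Peiffer and Lyndon, a basic way to prove asphericity has been to simplify spherical diagrams, or identities among relations, by cancelling pairs of faces (see \cite[Section III.10]{LS}). Chiswell, Collins and Huebschmann \cite{CCH,CH} sorted out the notions that arise in this way. A presentation is \emph{diagrammatically aspherical} (DA) if every identity can be reduced to nothing without ever inserting new relators. A stronger notion, due to Sieradski \cite{Sieradski} and Gersten \cite{Gersten}, is \emph{diagrammatic reducibility} (DR), which asks that every spherical diagram already contain a cancelling pair. The colouring test, the weight test, the classical small cancellation conditions (without proper powers) and the test of Barmak and Minian \cite{BM} all prove asphericity by proving DR. For a recent account of such methods see \cite{HR}.

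In \cite{BMS}, Blufstein, Minian and Sadofschi Costa introduced a small cancellation condition $\tau'$ which unifies several of these geometries. For presentations without proper powers it implies DR, and they deduced that the standard presentation of an Artin group is aspherical if and only if it is DR. This equivalence fails for general presentations. The dunce hat is contractible and not DR, and Chiswell and Sieradski found aspherical presentations which are not DA (see \cite{CCH,CH}). Such examples leave open the possibility that only the presentation is at fault. For instance, the dunce hat can be replaced by a point. One is led to the following question:
\begin{quote}
\emph{Does every group with an aspherical presentation have a presentation which is DR, or at least DA?}
\end{quote}
It asks whether cancellation methods can, in principle, detect every group of geometric dimension $2$. We have not found an answer in the literature. In this article we show that the answer is negative.

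\begin{introA}
\statementMain
\end{introA}

Coarse embeddings include inclusions of subgroups and quasi-isometries. Thus none of the tests above applies to $G$ after any change of presentation, and passing to an overgroup or to a subgroup of finite index does not help. In particular $G$ does not coarsely embed in a two-dimensional Artin group, or in a group with a $\tau'$ presentation without proper powers. Yet $G$ has the other properties that \cite{BMS} derives from non-positive curvature: a finite aspherical presentation, a quadratic Dehn function and solvable conjugacy problem.

The example is explicit. Let $L$ be a flag triangulation of Bing's house with two rooms, with no induced $4$-cycles. Then $G$ has a generator $x_{uv}=x_{vu}^{-1}$ for each edge $uv$ of $L$, and two relators
\begin{equation}\label{eqRelators}
x_{uv}x_{vw}x_{wu},\qquad x_{wu}x_{vw}x_{uv}
\end{equation}
for each triangle $uvw$. It is the Bestvina--Brady group of $L$.

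The same obstruction occurs in negative curvature if torsion is allowed.

\begin{introB}
\statementHyperbolic
\end{introB}

Condition $\tau'$ can be checked by an algorithm \cite[Section 5]{BMS}. In contrast, we have the following.

\begin{introC}
\statementUndecidable
\end{introC}

Our starting point is an idea of Bestvina and Brady \cite[Theorem 8.7]{BB}. Their groups contain arbitrarily large copies of $L$, and such copies survive a change of model. They used this to relate the Eilenberg--Ganea conjecture to Whitehead's asphericity question. Brady, Leary and Nucinkis \cite{BLN} obtained copies of $L$ from the fixed point sets of a Coxeter group, and we follow them in Section \ref{SectionHyperbolic}. The closest earlier result known to us is due to Crisp \cite{Crisp}, who found two-dimensional Bestvina--Brady groups that do not act properly by semisimple isometries on two-dimensional CAT(0) spaces. Ruling out DA presentations requires an invariant which is finer than homotopy, since our complex $L$ is contractible. We get it from the subgroup generated by the terms of an identity, which cannot grow unless a relator is inserted.

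In Section \ref{SectionIdentities} we recall the definitions and introduce this invariant. In Section \ref{SectionSpheres} we show that it does not vanish in any complex that contains a suitable copy of Bing's house. The three theorems are proved in Sections \ref{SectionBB}, \ref{SectionHyperbolic} and \ref{SectionAlgorithm}.

\section{Diagrammatic reducibility and identities among relations}\label{SectionIdentities}

All $2$-complexes are connected, and their $2$-cells are attached along closed edge paths. They need not be finite or locally finite. A presentation is identified with its standard $2$-complex, and its \emph{Cayley complex} is the universal cover.

A spherical diagram in a $2$-complex $K$ is a combinatorial map from a cell structure on $S^2$ to $K$. It is \emph{reducible} if two faces share an edge and are mapped to the same $2$-cell as mirror images across that edge. The complex $K$ is DR if every spherical diagram in $K$ is reducible.

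Let $F=\pi_1(K^{(1)})$. An \emph{identity} in $K$ is a sequence $(p_1,\dots,p_n)$ of elements of $F$ with $p_1\cdots p_n=1$, where each $p_i$ is conjugate to the attaching loop of a $2$-cell or to its inverse. An \emph{exchange} replaces two consecutive terms $(p,q)$ by $(q,q^{-1}pq)$ or by $(pqp^{-1},p)$. A \emph{deletion} removes two consecutive terms whose product is $1$.

\begin{definition}
The complex $K$ is DA if every identity in $K$ can be turned into the empty sequence by exchanges and deletions.
\end{definition}

Collapsing a maximal tree changes neither $F$ nor the identities. So a group has a DA presentation if and only if it is the fundamental group of a DA complex. We use the following known facts.
\begin{enumerate}
\item A DR complex is aspherical and DA \cite{CH,Gersten}. Cohen--Lyndon aspherical presentations are also DA \cite{CCH}, so our results exclude these as well.
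\item A complex is DR if and only if every finite subcomplex of its universal cover collapses to a graph (Corson and Trace \cite{CT}).
\end{enumerate}

\begin{definition}
Let $(p_1,\dots,p_n)$ be an identity and let $H=\langle p_1,\dots,p_n\rangle\leq F$. The identity is \emph{unbalanced} if there are a homomorphism $\theta\colon H\to M$ to an abelian group and a subgroup $M_0\leq M$ such that
\begin{equation}\label{eqInvariant}
\sum_{i\,:\,\theta(p_i)\in M_0}\theta(p_i)\neq 0 .
\end{equation}
\end{definition}

It is essential that $\theta$ is only required to be defined on $H$.

\begin{lem}\label{LemmaUnbalanced}
If $K$ or a covering of $K$ has an unbalanced identity, then $K$ is not DA.
\end{lem}

\begin{proof}
A covering map is injective on the fundamental groups of the $1$-skeleta and takes identities to identities. So we may assume that the identity is in $K$. Every sequence obtained from it by exchanges and deletions has its terms in $H$. An exchange permutes the values of $\theta$ on the terms. A deletion removes two values $x$ and $-x$, and either both or neither lie in $M_0$. Hence the sum in \eqref{eqInvariant} never changes, and we cannot reach the empty sequence.
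\end{proof}

\section{Immersed spheres and separated copies}\label{SectionSpheres}

Let $L$ be a finite simplicial complex of dimension $2$. An \emph{immersed sphere} in $L$ is a locally injective simplicial map $\iota\colon S\to L$, where $S$ is a triangulated $2$-sphere. Its restriction to the $1$-skeleta is an immersion of graphs. Therefore
\[
\iota_*\colon\pi_1(S^{(1)})\to\pi_1(L^{(1)})
\]
is injective \cite{Stallings}.

\begin{example}\label{ExampleBing}
Bing's house with two rooms is a compact contractible polyhedron in $\R^3$, in which the link of every point is a circle, a theta graph or the complete graph $K_4$ (see \cite[Chapter 1]{Matveev}). Every triangulation $L$ of it has an immersed sphere.

Indeed, take two copies of each triangle of $L$, one for each of its sides. Glue two copies along an edge when they bound the same wedge of $\R^3\setminus L$ at that edge. The vertices of the resulting complex $S$ over a vertex $v$ of $L$ correspond to the regions into which the link of $v$ cuts a small sphere around $v$. For each of the three possible links, these regions are disks bounded by embedded circles. Hence $S$ is a closed surface and $S\to L$ is locally injective. The surface $S$ is homeomorphic to the boundary of a regular neighbourhood of $L$. This neighbourhood is a compact contractible $3$-manifold, so $S$ is a sphere.

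This immersion is well known. As far as we recall, its relevance to Wise's notion of non-positive immersions was pointed out by Chemtov and Wise.
\end{example}

Let $E$ be a $2$-complex and let $f\colon L\to E$ be a continuous map which sends vertices to vertices and edges to edge paths. For a simplex $\sigma$ of $L$, let $E_\sigma$ be the smallest subcomplex of $E$ containing $f(\sigma)$. For a subcomplex $Y\subseteq L$, put $E_Y=\bigcup_{\sigma\subseteq Y}E_\sigma$.

\begin{definition}
The map $f$ is a \emph{separated copy} of $L$ if each vertex $p$ of $E_L$ can be given a label $\lambda(p)$, which is a vertex of $L$, in such a way that $p\in E_\sigma$ implies $\lambda(p)\in\sigma$.
\end{definition}

A separated copy may be very far from injective on each simplex. The next result shows that it still remembers the immersed spheres of $L$.

\begin{thm}\label{TheoremObstruction}
If $L$ has an immersed sphere and $E$ contains a separated copy of $L$, then $E$ has an unbalanced identity.
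\end{thm}

\begin{proof}
Let $\iota\colon S\to L$ be the immersed sphere and $f\colon L\to E$ the separated copy.

We first extend the labelling. Every edge of $E_L$ lies in some $E_\sigma$, so the labels of its endpoints are equal or adjacent. Hence $\lambda$ extends to a map $\lambda\colon E_L^{(1)}\to L^{(1)}$ which sends each edge to a vertex or an edge, and
\[
\lambda\bigl(E_\sigma^{(1)}\bigr)\subseteq\sigma^{(1)}\qquad\text{for every simplex }\sigma\text{ of }L.
\]
In particular $\lambda f$ fixes each vertex of $L$ and maps each edge of $L$ into itself. So on each edge it is homotopic to the identity, within that edge and relative to its endpoints.

Next we construct the identity. Orient $S$ and choose a base vertex. The graph $S^{(1)}$ is a deformation retract of the sphere with one hole in each triangle. So we can number the triangles $\tau_1,\dots,\tau_m$ and choose edge paths $\gamma_j$, from the base vertex to a vertex of $\tau_j$, such that the elements $a_j=\gamma_j\,\partial\tau_j\,\gamma_j^{-1}$ satisfy
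\[
a_1a_2\cdots a_m=1\quad\text{in }\pi_1(S^{(1)}).
\]
Let $\sigma_j=\iota(\tau_j)$. The loop $f\iota(\partial\tau_j)$ is null-homotopic in $E_{\sigma_j}$. Therefore
\[
f\iota(\partial\tau_j)=q_{j1}\cdots q_{jn_j}\quad\text{in }\pi_1\bigl(E_{\sigma_j}^{(1)}\bigr),
\]
where each $q_{jk}$ is conjugate in this group to the attaching loop of a $2$-cell or to its inverse. Put
\[
p_{jk}=f\iota(\gamma_j)\;q_{jk}\;f\iota(\gamma_j)^{-1}\in\pi_1\bigl(E_L^{(1)}\bigr)\leq\pi_1\bigl(E^{(1)}\bigr).
\]
The product of the $p_{jk}$ in lexicographic order is $(f\iota)_*(a_1\cdots a_m)=1$. So they form an identity in $E$. Let $H$ be the subgroup they generate.

Now we define $\theta$. The loop $\lambda(q_{jk})$ lies in the circle $\partial\sigma_j$, so it is homotopic there to $\iota(\partial\tau_j)^{d_{jk}}$ for some integer $d_{jk}$. Since $\lambda f$ is homotopic to the identity on each edge, we have
\[
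\sum_k d_{jk}=1\qquad\text{and}\qquad\lambda_*(p_{jk})=\iota_*\bigl(a_j^{\,d_{jk}}\bigr).
\]
Thus $\lambda_*(H)$ is contained in the image of $\iota_*$. As $\iota_*$ is injective, we can compose $\iota_*^{-1}\lambda_*$ with abelianization. We obtain a homomorphism
\[
\theta\colon H\to H_1(S^{(1)}),\qquad\theta(p_{jk})=d_{jk}\,[\partial\tau_j].
\]

The group $H_1(S^{(1)})$ is generated by the classes $[\partial\tau_j]$, subject only to the relation that their sum is zero. Since $m\geq3$, any two of these classes are linearly independent. Let $M_0$ be the subgroup generated by $[\partial\tau_1]$. For $j\neq1$, the element $\theta(p_{jk})$ lies in $M_0$ only if it is zero. Therefore the sum in \eqref{eqInvariant} is
\[
\sum_k d_{1k}\,[\partial\tau_1]=[\partial\tau_1]\neq0. \qedhere
\]
\end{proof}

If one only wants to rule out DR, there is a second obstruction. It is the argument of \cite[Theorem 8.7]{BB} with a different ending.

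\begin{prop}\label{PropFree}
If a simply connected DR complex $E$ contains a separated copy of $L$, then every connected subcomplex $Y\subseteq L$ has free fundamental group.
\end{prop}

\begin{proof}
Extend $\lambda$ to the $1$-skeleton as above. Let $c$ be a $2$-cell of $E_Y$. Its boundary is mapped into the intersection of all simplices $\sigma\subseteq Y$ with $c\subseteq E_\sigma$. This intersection is a simplex, and we extend $\lambda$ over $c$ inside it. We get a map $\lambda\colon E_Y\to Y$ with $\lambda f(\sigma)\subseteq\sigma$ for all $\sigma\subseteq Y$. Hence $\lambda f$ is homotopic to the identity of $Y$, and $\pi_1(Y)$ embeds in $\pi_1(E_Y)$. The latter group is free, because the finite complex $E_Y$ collapses to a graph.
\end{proof}

\section{Bestvina--Brady groups, Dehn function and conjugacy problem}\label{SectionBB}

Let $L$ be a finite flag complex of dimension $2$ with vertex set $V$. The right-angled Artin group $A_L$ is generated by $V$, with the relations that adjacent vertices commute. The \emph{Bestvina--Brady group} $G_L$ is the kernel of the homomorphism $A_L\to\Z$ which sends every vertex to $1$.

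This homomorphism extends to a height function on the universal cover of the Salvetti complex of $A_L$, which is a $3$-dimensional cube complex. The level set $Z$ at height $0$ is a $2$-complex on which $G_L$ acts freely, with one orbit of vertices. Its edges are diagonals of squares and correspond to the elements $x_{uv}=u^{-1}v$. Each orbit of $3$-cubes under $A_L$ contributes the two triangles \eqref{eqRelators}. So $Z/G_L$ is the complex of the finite presentation $P_L$ described in the introduction (cf.\ \cite{DL}).

By \cite[Theorem 8.6]{BB}, $Z$ is homotopy equivalent to a wedge of copies of $L$. In particular, \emph{if $L$ is contractible then $P_L$ is an aspherical presentation of $G_L$.}

A map $\psi\colon G\to G'$ between groups is a \emph{coarse embedding} if, for all finite sets $A\subseteq G$ and $B\subseteq G'$, the sets
\[
\{\psi(x)^{-1}\psi(y): x^{-1}y\in A\}\qquad\text{and}\qquad\{x^{-1}y:\psi(x)^{-1}\psi(y)\in B\}
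\]
are finite. Injective homomorphisms are coarse embeddings, and so are quasi-isometric embeddings of finitely generated groups.

\begin{prop}\label{PropCopy}
Suppose that $G_L$ coarsely embeds in a group $G'$. Then the Cayley complex of every presentation of $G'$, finite or infinite, contains a separated copy of $L$.
\end{prop}

\begin{proof}
Let $\psi\colon G_L\to G'$ be a coarse embedding and let $E$ be a Cayley complex of $G'$. We identify the vertices of $E$ with the elements of $G'$.

For $h\geq1$, let $L_h$ be the standard subdivision of $L$ in which each edge is cut into $h$ edges and each triangle into $h^2$ triangles. Its vertices are the vectors $n=(n_v)_{v\in V}$ of non-negative integers which have sum $h$ and are supported on a simplex of $L$. Fix $z\in V$ and put
\[
\xi(n)=z^{-h}\prod_{v\in V}v^{n_v}\in G_L .
\]
The order of the factors in the product is irrelevant, since the vertices in the support of $n$ commute. We note two properties.
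\begin{itemize}
\item If $n$ and $n'$ are adjacent in $L_h$, then $\xi(n)^{-1}\xi(n')=u^{-1}v$ for some edge $uv$ of $L$.
\item For all $n$ and $n'$, the abelianization $A_L\to\Z^V$ sends $\xi(n')^{-1}\xi(n)$ to $n-n'$.
\end{itemize}

We define $f\colon L_h\to E$. On vertices put $f(n)=\psi(\xi(n))$. By the first property, the elements $f(n)^{-1}f(n')$ with $n,n'$ adjacent lie in a finite set which does not depend on $h$. Choose a word representing each element of this set. Orient the edges of $L_h$ and send each of them to the path which reads the corresponding word. The boundary of each triangle of $L_h$ now reads one of finitely many words, all trivial in $G'$. Choose a null-homotopy for each of these words, and use its translates to extend $f$ over the triangles.

Only finitely many choices have been made, and they do not depend on $h$. Hence there is a finite set $B\subseteq G'$, independent of $h$, with the following property. If $\tau$ is a simplex of $L_h$ and $n$ is a vertex of $\tau$, then every vertex of the smallest subcomplex containing $f(\tau)$ lies in $f(n)B$.

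Suppose that $f(n)B$ and $f(n')B$ intersect. Then $f(n')^{-1}f(n)\in BB^{-1}$. Since $\psi$ is a coarse embedding, $\xi(n')^{-1}\xi(n)$ lies in a finite set independent of $h$. By the second property there is a constant $C$, independent of $h$, such that
\begin{equation}\label{eqClose}
f(n)B\cap f(n')B\neq\emptyset\quad\Longrightarrow\quad|n_v-n'_v|\leq C\ \text{ for all }v\in V.
\end{equation}

Now fix $h>3C$ and regard $f$ as a map $L\to E$. Given a vertex $p$ of $E_L$, choose $n$ with $p\in f(n)B$. At most three coordinates of $n$ are nonzero, so there is $v\in V$ with $n_v\geq h/3$. Put $\lambda(p)=v$. If $p\in E_\sigma$, then $p\in f(n')B$ for some vertex $n'$ of $L_h$ lying in $\sigma$. By \eqref{eqClose} we have $n'_v\geq h/3-C>0$, and so $v\in\sigma$. Thus $f$ is a separated copy.
\end{proof}

A simplicial complex is \emph{flag-no-square} if it is flag and its $1$-skeleton has no induced $4$-cycle. Every finite $2$-dimensional simplicial complex has a flag-no-square subdivision \cite{Dranishnikov}.

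\begin{thm}\label{TheoremMain}
\statementMain
\end{thm}

\begin{proof}
Let $L$ be a flag-no-square triangulation of Bing's house and let $G=G_L$. Since $L$ is contractible, $P_L$ is a finite aspherical presentation of $G$.

Let $G'$ be a group into which $G$ coarsely embeds, for instance $G$ itself, and let $P'$ be any presentation of $G'$. By Proposition \ref{PropCopy}, the Cayley complex of $P'$ contains a separated copy of $L$. By Example \ref{ExampleBing} and Theorem \ref{TheoremObstruction}, it has an unbalanced identity. By Lemma \ref{LemmaUnbalanced}, $P'$ is not DA, and hence it is not DR.

The last two assertions follow from known results on Bestvina--Brady groups. The classification of Chang, Garc\'ia-Mej\'ia and Migliorini \cite{CGM} implies the following: if $L$ is simply connected and every induced subgraph of $L^{(1)}$ which is a join is a cone, then the Dehn function of $G_L$ is at most quadratic. This applies to our $L$, because a join of two non-complete graphs contains an induced $4$-cycle. The Dehn function is not linear, since each triangle of $L$ gives a subgroup $\Z^2\leq G$. Finally, the conjugator length function of $G$ is at most quadratic \cite{GM}. As the word problem is solvable, so is the conjugacy problem.
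\end{proof}

\begin{example}
The complex of the presentation $\langle a,t\mid t,\ tat^{-1}a^{-2}\rangle$ is contractible. Let $L$ be a flag triangulation of it. It has a subcomplex whose fundamental group is the Baumslag--Solitar group $\mathrm{BS}(1,2)$, which is not free. By Propositions \ref{PropFree} and \ref{PropCopy}, $G_L$ is another group with a finite aspherical presentation and no DR presentation. This proof does not use identities among relations.
\end{example}

\begin{remark}
Not every contractible $L$ gives such a group. If $L$ is the cone on a triangle-free graph $\Lambda$, then $G_L\cong A_\Lambda$ is a two-dimensional Artin group, and its standard presentation is DR \cite{BMS}.
\end{remark}

\section{Hyperbolic groups with torsion}\label{SectionHyperbolic}

In the previous section the separated copies came from flats. They can also be produced by finite subgroups. In this section actions are cellular, and an element which preserves a cell fixes it pointwise, so that fixed point sets are subcomplexes. A \emph{classifying space for proper actions} is a complex with an action which has finite stabilizers and in which the fixed point set of every finite subgroup is contractible.

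The following lemma is close to results of Corson \cite{Corson} and of Arora and Mart\'inez-Pedroza \cite{AM}. We include a proof because our complexes need not be locally finite.

\begin{lem}\label{LemmaFix}
Let $T$ be a finite $2$-group acting on a simply connected DR complex $E$. Then $\Fix(T)$ is nonempty, connected and simply connected.
\end{lem}

\begin{proof}
The complex $E$ is contractible. By Smith theory $\Fix(T)$ is acyclic mod $2$, so it is nonempty and connected. Let $\gamma$ be a loop in $\Fix(T)$. It is null-homotopic in a finite $T$-invariant subcomplex $U$, and we choose $U$ with as few $2$-cells as possible.

Suppose that some $2$-cell of $U$ is not fixed by $T$, and let $U'$ be the union of the closures of all such cells. Since $U'$ collapses to a graph, it has an edge $e$ which occurs exactly once among the boundaries of its $2$-cells, say in the boundary of $c$. If $T$ fixed $e$, it would preserve $c$ and hence fix it. So $e$ is not fixed by $T$. It therefore lies in no fixed $2$-cell, and it is a free edge of $U$. The cells $e$ and $c$ have the same stabilizer, so we can collapse all the translates of $c$ simultaneously through the translates of $e$. This contradicts the choice of $U$.

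Thus $U$ is obtained from $U\cap\Fix(T)$ by adding vertices and edges. It follows that $\gamma$ is null-homotopic in $U\cap\Fix(T)$.
\end{proof}

\begin{thm}\label{TheoremHyperbolic}
\statementHyperbolic
\end{thm}

\begin{proof}
Let $L$ be a triangulation of Bing's house. Choose a flag-no-square subdivision $N$ of $L$ so fine that each barycentric coordinate of $L$ varies by less than $1/3$ on each simplex of $N$. Let $W$ be the right-angled Coxeter group with nerve $N$. It is hyperbolic by Moussong's theorem (see \cite{Davis}).

The Davis complex of $W$ is a cocompact classifying space for proper actions. Its fundamental chamber is a cone on $N$, and the points of the chamber with nontrivial stabilizer are exactly those of $N$. Since $N$ is contractible, the chamber strongly deformation retracts onto $N$. This extends to an equivariant deformation retraction of the Davis complex onto $W\cdot N$, which is the required $2$-dimensional model (cf.\ \cite{BLN}).

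Now let $W$ act with finite stabilizers on a $2$-complex $E$ which is either a classifying space for proper actions, or simply connected and DR. The vertices of a simplex $\rho$ of $N$ generate a finite $2$-group, and we write $\Fix(\rho)$ for its fixed point set in $E$. In both cases $\Fix(\rho)$ is nonempty, connected and simply connected, in the second case by Lemma \ref{LemmaFix}. We show that $E$ contains a separated copy of $L$. Then $E$ is not DA by Theorem \ref{TheoremObstruction} and Lemma \ref{LemmaUnbalanced}, which proves both remaining assertions.

If $\rho\subseteq\rho'$ then $\Fix(\rho')\subseteq\Fix(\rho)$. By induction on skeleta, we can therefore define a cellular map $f$ from the barycentric subdivision of $N$ to $E$ which sends each simplex $\rho_0\subset\dots\subset\rho_k$ into $\Fix(\rho_0)$. Regard $f$ as a map $L\to E$. If $\sigma$ is a simplex of $L$, then every vertex of $E_\sigma$ is fixed by some vertex of $N$ that lies in $\sigma$.

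Let $p$ be a vertex of $E_L$. The vertices of $N$ which fix $p$ generate a finite group, so they span a simplex $\rho$ of $N$. At a given point of $\rho$, the barycentric coordinate of some vertex $v$ of $L$ is at least $1/3$. By the choice of $N$, this coordinate is positive on all of $\rho$. Put $\lambda(p)=v$. If $p\in E_\sigma$, then $\sigma$ contains a vertex of $\rho$, and hence $v\in\sigma$.
\end{proof}

\begin{remark}
Our two constructions need either flats or torsion. We do not know whether every torsion-free hyperbolic group of geometric dimension $2$ has a DR presentation. In particular we do not know this for the torsion-free subgroups of finite index in $W$.
\end{remark}

\section{Verifying diagrammatic reducibility}\label{SectionAlgorithm}

We start with a standard corridor argument.

\begin{lem}\label{LemmaHNN}
Let $P=\langle X\mid R\rangle$ be DR. Suppose that the words $a_1,\dots,a_k$ freely generate a free subgroup of the group presented by $P$, and that the same holds for $b_1,\dots,b_k$. Then the presentation
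\[
\langle X,t\mid R,\ ta_it^{-1}b_i^{-1}\ (1\leq i\leq k)\rangle
\]
is DR.
\end{lem}

\begin{proof}
A spherical diagram with no $t$-edge is a diagram over $P$, so it is reducible. Otherwise the faces containing $t$-edges form closed corridors. One side of such a corridor reads a nonempty word in the $a_i^{\pm1}$. This word is trivial in the HNN extension, and hence in the free group on the $a_i$. So it contains two consecutive letters which are inverse to each other. The corresponding faces are mirror images across a $t$-edge.
\end{proof}

\begin{thm}\label{TheoremUndecidable}
\statementUndecidable
\end{thm}

\begin{proof}
Collins and Miller \cite{CM} showed that there is a group $\Gamma$ with unsolvable word problem which is obtained from a finitely generated free group by finitely many HNN extensions along finitely generated free subgroups. Thus $\Gamma$ is torsion-free, and by Lemma \ref{LemmaHNN} it has a finite DR presentation $Q=\langle Y\mid T\rangle$. Let $P_L=\langle X\mid r_1,\dots,r_m\rangle$ be the aspherical presentation of the group $G$ of Theorem \ref{TheoremMain}. For each nonempty reduced word $w$ in $Y$, put
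\[
P_w=\langle X,Y,t_1,\dots,t_m\mid T,\ t_ir_it_i^{-1}w^{-1}\ (1\leq i\leq m)\rangle .
\]

Suppose that $w\neq1$ in $\Gamma$. Then $w$ and the $r_i$ have infinite order in $F(X)*\Gamma$. Applying Lemma \ref{LemmaHNN} $m$ times, we see that $P_w$ is DR, and in particular aspherical.

Suppose that $w=1$ in $\Gamma$. Then the attaching map of the $i$th new $2$-cell is freely homotopic to $r_i$ in the complex of $\langle X,Y,t_1,\dots,t_m\mid T\rangle$. Hence the complex of $P_w$ is homotopy equivalent to the wedge of the complexes of $P_L$ and $Q$ and $m$ circles. So $P_w$ is aspherical and its group contains $G$. By Theorem \ref{TheoremMain}, this group has no DA presentation.

An algorithm which distinguished the two cases would solve the word problem in $\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. Arora and E. Mart\'inez-Pedroza, \emph{Fixed point sets in diagrammatically reducible complexes}, arXiv:2107.01254.

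\bibitem{BM} J. A. Barmak and E. G. Minian, \emph{A new test for asphericity and diagrammatic reducibility of group presentations}, arXiv:1601.00604.

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem{BMS} M. A. Blufstein, E. G. Minian and I. Sadofschi Costa, \emph{Generalized small cancellation conditions, non-positive curvature and diagrammatic reducibility}, arXiv:2006.13779.

\bibitem{BLN} N. Brady, I. J. Leary and B. E. A. Nucinkis, \emph{On algebraic and geometric dimensions for groups with torsion}, J. London Math. Soc. 64 (2001), 489--500.

\bibitem{CGM} Y.-C. Chang, J. Garc\'ia-Mej\'ia and M. Migliorini, \emph{Complete classification of the Dehn functions of Bestvina--Brady groups}, preprint, 2025.

\bibitem{CCH} I. M. Chiswell, D. J. Collins and J. Huebschmann, \emph{Aspherical group presentations}, Math. Z. 178 (1981), 1--36.

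\bibitem{CH} D. J. Collins and J. Huebschmann, \emph{Spherical diagrams and identities among relations}, Math. Ann. 261 (1982), 155--183.

\bibitem{CM} D. J. Collins and C. F. Miller III, \emph{The word problem in groups of cohomological dimension 2}, Groups St Andrews 1997 in Bath, I, London Math. Soc. Lecture Note Ser. 260, 1999, 211--218.

\bibitem{Corson} J. M. Corson, \emph{On finite groups acting on contractible complexes of dimension two}, Geom. Dedicata 87 (2001), 161--166.

\bibitem{CT} J. M. Corson and B. Trace, \emph{Diagrammatically reducible complexes and Haken manifolds}, J. Austral. Math. Soc. Ser. A 69 (2000), 116--126.

\bibitem{Crisp} J. Crisp, \emph{On the CAT(0) dimension of 2-dimensional Bestvina--Brady groups}, Algebr. Geom. Topol. 2 (2002), 921--936.

\bibitem{Davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

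\bibitem{DL} W. Dicks and I. J. Leary, \emph{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. 127 (1999), 343--348.

\bibitem{Dranishnikov} A. N. Dranishnikov, \emph{Boundaries of Coxeter groups and simplicial complexes with given links}, J. Pure Appl. Algebra 137 (1999), 139--151.

\bibitem{GM} J. Garc\'ia-Mej\'ia and M. Migliorini, \emph{Conjugator length of Bestvina--Brady groups}, arXiv:2611.05619.

\bibitem{Gersten} S. M. Gersten, \emph{Reducible diagrams and equations over groups}, Essays in group theory, Math. Sci. Res. Inst. Publ. 8, Springer, 1987, 15--73.

\bibitem{HR} J. Harlander and S. Rosebrock, \emph{Combinatorial relative asphericity}, arXiv:1904.08253.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Matveev} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, Springer, 2003.

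\bibitem{Sieradski} A. J. Sieradski, \emph{A coloring test for asphericity}, Quart. J. Math. Oxford 34 (1983), 97--106.

\bibitem{Stallings} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\end{thebibliography}

\end{document}
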